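# Quantitative convergence of the implicit Monte Carlo method for thermal radiative transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The implicit Monte Carlo method of Fleck and Cummings is the standard particle algorithm for the nonlinear equations of thermal radiative transfer. We prove that the fully discrete stochastic algorithm converges in maximum norm, with an explicit rate. For the grey model with temperature-dependent opacity, the estimate is uniform in the Knudsen number $\varepsilon$. The mesh size $h$ has to satisfy $h^2\ll\varepsilon^2+\Delta t$, and we show that convergence can fail otherwise. For fixed $\varepsilon$ and analog absorption, one emitted packet per cell and time step is enough, also in the multigroup case. The proofs rest on a conditional independence property of the surviving packets and on an $L^p$ relative energy estimate for a regularised empirical measure.

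**MSC2020 subject classification:** 65C05, 65C35, 65M15, 85A25, 60K35.

## 1 Introduction

We study a system of random photon packets that exchange energy with a material temperature stored on a mesh. It was introduced by Fleck and Cummings [6] in 1971 under the name implicit Monte Carlo (IMC). It remains the reference method for thermal radiation in high energy density physics and is widely used in astrophysics; see the survey [19].

In the grey case, and in diffusive units, the equations to be approximated are

$$
\begin{cases}
\partial_t I+\varepsilon^{-1}\omega\cdot\nabla I=\varepsilon^{-2}\sigma(e)\,\big(b(e)-I\big), & (x,\omega)\in\mathbb T^3\times\mathbb S^2,\\
\partial_t e=\varepsilon^{-2}\sigma(e)\,\big(\langle I\rangle-b(e)\big), & x\in\mathbb T^3,\\
(I,e)|_{t=0}=(I^\circ,e^\circ).
\end{cases}\tag{1.1}
$$

Here $I$ is the radiation intensity, $\langle I\rangle$ its mean over directions, $e$ the material energy, $\sigma(e)$ the opacity and $b(e)$ the fourth power of the temperature. The Knudsen number $\varepsilon\in(0,1]$ measures the photon mean free path. As $\varepsilon\to0$, the dynamics is governed by the Rosseland equation [1, 11]

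$$
\partial_t\big(e+b(e)\big)=\operatorname{div}\Big(\frac{\nabla b(e)}{3\sigma(e)}\Big).\tag{1.2}
$$

The algorithm is as follows. Divide $\mathbb T^3$ into cubes $K$ of side $h$ and let $t_n=n\Delta t$. At time $t_n$, the state consists of a material energy $E^n$, constant on each cell, and of packets with positions $X_i$, directions $\Omega_i$ and energies $w_i$. Set $B^n=b(E^n)$, $\beta^n=b'(E^n)$, $\sigma^n=\sigma(E^n)$ and

$$
f^n=\frac1{1+\varepsilon^{-2}\beta^n\sigma^n\Delta t},\qquad a^n=\frac{f^n\sigma^n}{\varepsilon^2},\qquad s^n=\frac{(1-f^n)\sigma^n}{\varepsilon^2}.\tag{1.3}
$$

The number $f^n$ is the Fleck factor, with the usual implicitness parameter equal to one. Given an integer $m\ge1$, step $n$ has three parts.

1. *Emission.* Each cell $K$ emits $m$ packets of energy $a^n_KB^n_K\Delta t\,h^3/m$. Their positions, directions and birth times are independent and uniform in $K\times\mathbb S^2\times[t_n,t_{n+1}]$.
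2. *Transport.* Old and new packets move independently with velocity $\Omega_i/\varepsilon$. A packet takes a new uniform direction at rate $s^n(X_i)$ and is absorbed at rate $a^n(X_i)$. Survivors pass to the next step unchanged.
3. *Update.* $E^{n+1}_K=E^n_K-a^n_KB^n_K\Delta t+h^{-3}\times(\text{energy absorbed in }K)$.

This is *analog absorption*. With *continuous absorption*, packets are never removed: each $w_i$ decays at rate $a^n(X_i)$, and the energy lost goes to the current cell. Both versions conserve the total energy exactly, and are defined as long as $E^n>0$.

The existing analysis of IMC concerns particular features of the method. Larsen and Mercier [10] proved a maximum principle for its time-discrete equations under a restriction on $\Delta t$, and showed that the principle can fail for large steps. A mesh-dependent criterion is derived in [21], and linear stability is studied in [20]. Martin and Brown [13] pointed out the absence of convergence results and computed the error in an infinite homogeneous medium. The opaque regime has been examined by formal expansions in [3, 4]. There, uniform re-emission within a cell transports energy spuriously. This is the teleportation error [14], which has motivated several alternative algorithms [16, 18]. To our knowledge, no convergence theorem is available for the nonlinear, space-dependent, stochastic algorithm, even for fixed $\varepsilon$.

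We provide such a theorem. In informal terms, it reads as follows.

**Main result.** *For smooth positive equilibrium data, with analog absorption, and for any $\eta>0$,*

$$
\max_{t_n\le T}\|E^n-e(t_n)\|_\infty\le h^{-\eta}\bigg(\frac{h+\Delta t}{\sqrt{\varepsilon^2+\Delta t}}+\frac1{\varepsilon^2+\Delta t}\sqrt{\frac{\Delta t}m}\bigg)
$$

*with high probability, uniformly in $\varepsilon\in(0,1]$, provided that the bracket is bounded by a positive power of $h$.*

The precise statement is Theorem 2.2. Theorem 2.3 treats continuous absorption, Theorem 2.4 shows that the condition on $h$ is needed, and Theorem 2.5 covers frequency groups.

The proof faces two difficulties. First, a packet that survives several steps moves through coefficients that depend on the earlier sampling noise. We condition on the record of absorptions. The survivors are then independent and have densities, which regularises the empirical measure without any mollification error. Second, the rates in (1.3) are unbounded as $\varepsilon\to0$, and the scheme has no general maximum principle. We use a relative energy of high degree $p$, whose dissipation controls both the opacity error and the linearisation error.

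Regularised empirical measures go back to Oelschläger [15]. For particles coupled to a fluid, Flandoli, Leocata and Ricci [5] and Goudenège, Olivera, Planas and Richard [7] estimate them by energy methods. As in [7], we absorb the error on the field by the dissipation in the velocity variable, and we use a cut-off that is inactive near the exact solution.

**Organisation of the paper.** Section 2 contains the assumptions and the statements. Section 3 describes the conditional law of the packets. Section 4 estimates the error over one time step. The theorems are proved in Section 5. Appendix A verifies the regularity assumption on (1.1).

## 2 Notations and main results

### 2.1 Notations and definitions

The function $\sigma:(0,\infty)\to(0,\infty)$ is smooth, and $b$ is a smooth increasing diffeomorphism of $(0,\infty)$. No monotonicity is required of $\sigma$. The horizon $T$ is fixed, $\Delta t\le1$, and $1/h$ and $n_T=T/\Delta t$ are integers.

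Both $\mathbb T^3$ and $\mathbb S^2$ have measure one, and $\|\cdot\|_p$ is the Lebesgue norm. We write $u^\perp=u-\langle u\rangle$, and $P$ denotes averaging over each cell. Set

$$
\tau=\varepsilon^2+\Delta t,\qquad \theta=\frac{\Delta t}\tau,\qquad \nu=\frac\theta m,\qquad L=(\log h)^2,\qquad \rho=\frac{h+\Delta t}{\sqrt\tau}+\sqrt{\frac\nu\tau}.
$$

**Initialisation.** We take $E^0=Pe^\circ$. Each cell $K$ receives $\lceil1/\nu\rceil$ independent packets with density proportional to $I^\circ\mathbf 1_K$. They share the energy $\|I^\circ\mathbf 1_K\|_1$ equally.

**Radiation tallies.** For a measurable $\phi:\mathbb S^2\to[-1,1]$, let $\Phi^n_\phi$ be equal on $K$ to $h^{-3}\sum_iw_i\phi(\Omega_i)\mathbf 1_K(X_i)$. The sum runs over the packets alive at $t_n$.

### 2.2 Main results

**Hypotheses.** The first assumption concerns the exact solution.

**Assumption 1.** The pair $(I,e)$ solves (1.1) on $[0,T]$ and, for some $M\ge1$,

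$$
M^{-1}\le I,e\le M,\qquad |\nabla e|+|\partial_te|\le M,\qquad |I^\perp|\le M\varepsilon .
$$

It follows from natural conditions on the data.

**Proposition 2.1.**

*(a) If $I^\circ,e^\circ$ are Lipschitz in $x$, uniformly in $\omega$, and lie between positive constants, then Assumption 1 holds, with $M$ uniform for $\varepsilon$ bounded away from zero.*

*(b) If $e^\circ$ is smooth and positive and $I^\circ=b(e^\circ)$, then $M$ can be chosen independent of $\varepsilon\in(0,1]$. As $\varepsilon\to0$, $e$ converges uniformly to the solution of (1.2) with datum $e^\circ$.*

The second assumption concerns the numerical parameters.

**Assumption 2.** For some $\kappa\in(0,1)$, we have $\Delta t\ge h^{1/\kappa}$, $m\le h^{-1/\kappa}$ and $\rho\le h^\kappa$.

Constants $c,C$, and the meaning of "$h$ small", may depend on $M,T,b,\sigma,\kappa$ and on the exponents $p,\eta,r$ below. They never depend on $\varepsilon,\Delta t$ or $m$.

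**Theorem 2.2.** *Consider analog absorption under Assumptions 1 and 2. Let $\eta,r>0$. For $h$ small and any $\phi$ as above, with probability at least $1-h^r$, the algorithm is defined up to time $T$ and*

$$
\max_{n\le n_T}\Big(\|E^n-e(t_n)\|_\infty+\big\|\Phi^n_\phi-P\langle\phi I(t_n)\rangle\big\|_\infty\Big)\le h^{-\eta}\rho .
$$

For fixed $\varepsilon$, we have $\rho\lesssim h+\Delta t+\sqrt{\Delta t/m}$, so the method converges with $m=1$. The choice $\Delta t=h$, $m=h^{-2}$ gives $\rho\le3\sqrt h$ for every $\varepsilon$. By Proposition 2.1(b), IMC therefore captures the Rosseland limit on meshes that do not resolve the mean free path.

**Theorem 2.3.** *Consider continuous absorption under Assumption 1. Suppose that, for some $\kappa\in(0,1)$,*

$$
\rho':=\frac{h+\Delta t}{\sqrt\tau}+\frac1{h^3\tau}\sqrt{\frac\ell{m\Delta t}}\le h^\kappa,\qquad\text{where }\ell=\log\frac{2m}{\varepsilon h\Delta t}.
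$$

*Let $\eta,r>0$. For $h$ small, with probability at least $1-h^r$, the algorithm is defined up to time $T$ and $\max_{n\le n_T}\|E^n-e(t_n)\|_\infty\le h^{-\eta}\rho'$.*

Both theorems require $h^2\le h^{2\kappa}\tau$, where $\kappa>0$ is arbitrary. Up to the factor $h^{2\kappa}$, this is necessary. The next result is a rigorous form of the teleportation effect described in [3, 14, 16].

**Theorem 2.4.** *Let $b(e)=e$, $\sigma=1$ and $I^\circ=e^\circ=2+\cos2\pi x_1$. Consider any sequence of parameters with $h\to0$ and $\inf h^2/\tau>0$. For both versions of the algorithm, and whatever the values of $m$, the error $\max_n\|E^n-e(t_n)\|_1$ does not tend to zero in probability.*

Finally, consider finitely many frequency groups $g$, with $\varepsilon=1$:

$$
\partial_tI_g+\omega\cdot\nabla I_g=\sigma_g(e)\big(b_g(e)-I_g\big),\qquad \partial_te=\sum_g\sigma_g(e)\big(\langle I_g\rangle-b_g(e)\big).\tag{2.1}
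$$

The functions $\sigma_g,b_g$ are smooth and positive, and $b=\sum_gb_g$ is as above. Put $\sigma=\sum_g\sigma_gb_g/b$ and $\chi_g=\sigma_gb_g/(\sigma b)$. The Fleck factor and the emitted energy are unchanged. A packet in group $g$ is absorbed at rate $f^n\sigma_g(E^n)$ and scattered at rate $(1-f^n)\sigma_g(E^n)$. At emission and at each scattering, its group is drawn from the law $\chi(E^n)$.

**Theorem 2.5.** *Suppose that a solution of (2.1) satisfies the bounds of Assumption 1 in each group, and let Assumption 2 hold. Then the conclusion of Theorem 2.2 holds for the multigroup algorithm with analog absorption, the radiation being tallied group by group.*

**Remark 2.6.** We do not claim that the sampling terms are optimal. The one in Theorem 2.3 is obtained by a crude union bound. Boundaries, vanishing temperatures and the opaque limit of (2.1) are not treated.

## 3 Preliminary results on the particle system

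From (1.3),

$$
\frac1{a^n}=\frac{\varepsilon^2}{\sigma^n}+\beta^n\Delta t,\qquad s^n=\frac{\beta^n\sigma^n\Delta t}{\varepsilon^2}\,a^n,\qquad a^n+s^n=\frac{\sigma^n}{\varepsilon^2}.\tag{3.1}
$$

As long as the material energy stays in $[1/(2M),2M]$, these identities and energy conservation give

$$
\frac c\tau\le a^n\le\frac C\tau,\qquad \beta^na^n\Delta t\le1,\qquad w_i\le C\nu h^3,\qquad \sum_{i\in\mathcal A_n}w_i\le C.\tag{3.2}
$$

Here $\mathcal A_n$ is the set of packets that are alive at $t_n$ or emitted during step $n$. The mean evolution during this step is

$$
\partial_tJ+\varepsilon^{-1}\omega\cdot\nabla J+s^nJ^\perp+a^n(J-B^n)=0,\qquad 
\widetilde E^{n+1}=E^n+\int_{t_n}^{t_{n+1}}a^n\big(P\langle J\rangle-B^n\big)\,dt.\tag{3.3}
$$

We write $a(t,x)$ and $s(t,x)$ for the piecewise constant rates produced by the algorithm. Let $S(t,t')$ be the solution operator of the first equation in (3.3), with these rates and with $B^n$ replaced by zero. In the rest of this section, absorption is analog.

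### 3.1 The regularised empirical measure

For an initial packet in $K$, set $\gamma_i(t)=S(t,0)(I^\circ\mathbf 1_K)/\|I^\circ\mathbf 1_K\|_1$. For a packet emitted in $K$ during step $k$, and $t\ge t_k$, set

$$
\gamma_i(t)=\frac1{\Delta t}\int_{t_k}^{t\wedge t_{k+1}}S(t,t')(h^{-3}\mathbf 1_K)\,dt'.
$$

Let $\hat\gamma_i^n=\gamma_i(t_n)/\|\gamma_i(t_n)\|_1$. Let $\mathcal G_n$ be generated by the record of which packets were absorbed before $t_n$, in which step and in which cell.

**Lemma 3.1.** *The functions $E^0,\dots,E^n$, the set $\mathcal A_n$ and the energies of its packets are $\mathcal G_n$-measurable. Given $\mathcal G_n$, the packets alive at $t_n$ have independent states $(X_i,\Omega_i)$, with densities $\hat\gamma_i^n$.*

*Proof.* This holds for $n=0$. Assume it for $n$. Given $\mathcal G_n$, the rates of step $n$ are fixed, so the histories of the packets of $\mathcal A_n$ during this step are independent. The field $\mathcal G_{n+1}$ adds one function of each history, namely "survived" or the cell of absorption. Conditioning on these functions preserves independence. The law of a survivor is obtained by applying the killed evolution and normalising, which gives $\hat\gamma_i^{n+1}$. The update rule involves only $\mathcal G_{n+1}$-measurable quantities. ∎

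Our regularised empirical measure is the conditional mean

$$
J^n=\sum_{i\text{ alive at }t_n}w_i\hat\gamma_i^n,\qquad J^0=I^\circ .
$$

Let $(J,\widetilde E^{n+1})$ solve (3.3) with $J(t_n)=J^n$. Given $\mathcal G_n$, let $\pi_i$ be the probability that $i\in\mathcal A_n$ survives the step, and $\pi_{i,K}$ the probability that it is absorbed in $K$. Then $1-\pi_i\le C\theta$ under (3.2). By linearity,

$$
J(t_{n+1})=\sum_{i\in\mathcal A_n}w_i\pi_i\hat\gamma_i^{n+1},\qquad \sum_{i\in\mathcal A_n}w_i\pi_{i,K}=\int_{t_n}^{t_{n+1}}\!\!\int_Ka^n\langle J\rangle\,dx\,dt.\tag{3.4}
$$

Therefore $J^{n+1}=J(t_{n+1})+\zeta$ and $E^{n+1}=\widetilde E^{n+1}+\xi$, where

$$
\zeta=\sum_{i\in\mathcal A_n}w_i\big(\mathbf 1_{\{i\text{ survives}\}}-\pi_i\big)\hat\gamma_i^{n+1},\qquad 
\xi_K=h^{-3}\sum_{i\in\mathcal A_n}w_i\big(\mathbf 1_{\{i\text{ absorbed in }K\}}-\pi_{i,K}\big).\tag{3.5}
$$

The functions $\hat\gamma_i^{n+1}$ are $\mathcal G_n$-measurable. Hence, given $\mathcal G_n$, both sums have independent centred terms.

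### 3.2 *A priori* estimate on the conditional densities

The normalisation in $\hat\gamma_i^{n+1}$ divides by a survival probability, which may be small. We show that this does not create concentration. Let $\delta=h^{\kappa/3}$. Call step $n$ *regular* if

- $\|E^k-e(t_k)\|_\infty\le\delta$ for all $k\le n$, and
- every packet alive at $t_n$ was born in a step $k$ with $t_n-t_k\le L\tau$, where $k=0$ for initial packets.

**Lemma 3.2.** *Let Assumptions 1 and 2 hold, let $p<\infty$, and let $h$ be small. With $R=CL^6$, if step $n$ is regular then*

$$
\big\|(\hat\gamma_i^{n+1}-Rh^{-3})_+\big\|_p\le C\exp(-L)\qquad\text{for all }i\in\mathcal A_n .
$$

*Proof.* Let $t=t_{n+1}$, $0\le t-t'\le2L\tau$ and $\gamma=S(t,t')(h^{-3}\mathbf 1_K)$. It suffices to find $\gamma''\geq 0$ such that

$$
\gamma\le CL^6h^{-3}\|\gamma\|_1+\gamma'',\qquad \|\gamma''\|_p\le\exp(-L)\|\gamma\|_1.\tag{3.6}
$$

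Indeed, (3.6) can be averaged over the birth time, and $I^\circ$ is bounded above and below.

By (3.2), $\|\gamma\|_1\ge\exp(-CL)$. By (3.1), $\log a^n$ and $\log s^n$ are Lipschitz functions of $E^n$, uniformly in the parameters. Thus, up to time $t_{n+1}$,

$$
\Big|\log\frac{a(t'',x)}{a(t''',y)}\Big|+\Big|\log\frac{s(t'',x)}{s(t''',y)}\Big|\le C\big(\delta+|t''-t'''|+|x-y|\big).\tag{3.7}
$$

**Case 1: $\Delta t\le\varepsilon^2$.** Here $a+s\le C/\tau$. Expand $\gamma$ in the number $j$ of scatterings. A path is described by its starting point $x_0$, its $j$ ordered scattering times and its directions $\omega_0,\dots,\omega_j$. Its weight $W$ is $\exp(-\int(a+s))$ times the product of the values of $s$ at the scatterings.

Let $d\lambda_j$ denote integration over the scattering times and $\omega_0,\dots,\omega_{j-1}$. Then

$$
\gamma(x,\omega)=h^{-3}\sum_j\int\mathbf 1_K(x_0)\,W\,d\lambda_j,\qquad 
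\|\gamma\|_1=\sum_j\int\Big(h^{-3}\int_K\int_{\mathbb S^2}W\,d\omega_j\,dx_0\Big)d\lambda_j .
$$

In the first formula $\omega_j=\omega$, and $x_0$ is determined by the endpoint $x$.

The terms with $j>L^2$ contribute at most $h^{-3}\sum_{j>L^2}(CL)^j/j!\le\exp(-L^2)$ to $\gamma$. They form $\gamma''$.

For $j\le L^2$, move $x_0$ anywhere in $K$, and move $\omega_j$ by at most $L^{-3}$. Since $\tau/\varepsilon\le2$, the path moves by at most $\sqrt3h+2L^{-2}\tau/\varepsilon\le CL^{-2}$. By (3.7), $\log W$ changes by at most $C(\delta+L^{-2})(j+L)\le C$. The allowed directions have measure at least $cL^{-6}$. So $\mathbf 1_K(x_0)W$ is at most $CL^6$ times the bracket in the second formula, and (3.6) follows.

**Case 2: $\Delta t>\varepsilon^2$.** Here $s\ge c\varepsilon^{-2}$ and $\tau\le2\Delta t\le Ch^\kappa$. Let $(X,\Omega)$ be the scattering process without absorption, started at time $t'$ and lifted to $\mathbb R^3$. We bound its displacement by the exponential weight method of Davies [2].

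Start first from the uniform law on $\mathbb T^3\times\mathbb S^2$. Fix $\lambda\in\mathbb R$ and a coordinate $l$. The density $v$ of the process, weighted by the exponential of $\lambda$ times its $l$-th displacement, solves

$$
\partial_tv+\varepsilon^{-1}\omega\cdot\nabla v+sv^\perp=\lambda\varepsilon^{-1}\omega_lv,\qquad v(t')=1 .
$$

Since $\int\omega_lv^2=\int\omega_lv^\perp(v+\langle v\rangle)$,

$$
\frac12\frac d{dt}\|v\|_2^2\le-\frac c{\varepsilon^2}\|v^\perp\|_2^2+\frac{2|\lambda|}\varepsilon\|v^\perp\|_2\|v\|_2\le C\lambda^2\|v\|_2^2 .
$$

With $|\lambda|=\sqrt{3/\Delta t}$, this gives $\|v\|_1\le\exp(CL)$ up to time $t$.

Now start uniformly in $K\times\mathbb S^2$, which costs a factor $h^{-3}$. Let $D$ be the average of $|X_{t''}-X_{t'}|$ over $t''\in[t',t]$. Jensen's and Markov's inequalities yield

$$
\mathbb P(D>1/L)\le\exp\Big(CL-\frac1{L\sqrt{\Delta t}}\Big)\le\exp(-h^{-\kappa/4}).
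$$

Let $\Lambda=(t-t')\,a(t',\cdot)|_K$. On $\{D\le1/L\}$, (3.2) and (3.7) show that the integral of $a$ along the path differs from $\Lambda$ by at most $CL(\delta+L\tau+1/L)\le C$. The density of $(X_t,\Omega_t)$ is at most $h^{-3}$, because constants solve the equation without absorption. It follows that

$$
\|\gamma\|_1\ge c\exp(-\Lambda),\qquad \gamma\le Ch^{-3}\exp(-\Lambda)+\gamma'',
$$

where $0\le\gamma''\le h^{-3}$ and $\|\gamma''\|_1\le\exp(-h^{-\kappa/4})$. Interpolating these two bounds on $\gamma''$ gives (3.6). ∎

## 4 Quantitative estimation of one time step

Throughout this section Assumption 1 holds. Fix an even integer $p\ge4$, and put

$$
\Psi(z)=z^p,\qquad N(z,v)=|z|^{p-2}v^2+|v|^p .
$$

The function $N$ is convex in $v$ and comparable to $(|z|+|v|)^{p-2}v^2$. By Taylor's formula and Young's inequality, for all real $z,v,g$ and all $\alpha>0$,

$$
\begin{aligned}
\Psi'(z+v)\,v&\ge\Psi(z+v)-\Psi(z)+cN(z,v),\\
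\big(\Psi'(z+v)-\Psi'(z)\big)v&\ge cN(z,v),\\
|\Psi'(z+v)-\Psi'(z)|\,|g|&\le\alpha N(z,v)+C_\alpha(|z|+|v|)^{p-2}g^2 .
\end{aligned}\tag{4.1}
$$

Let $\tilde b:\mathbb R\to\mathbb R$ be smooth and equal to $b$ on $[1/(2M),2M]$, with $c\le\tilde b'\le C$ and $|\tilde b''|\le C$. This cut-off enters the analysis only, and the algorithm is unchanged. Define

$$
H(y,\bar e)=\int_0^y\Psi'\big(\tilde b(\bar e+v)-\tilde b(\bar e)\big)\,dv .
$$

Then

$$
c|y|^p\le H\le C|y|^p,\qquad|\partial_y^2H|\le C|y|^{p-2},\qquad|\partial_{\bar e}H|\le C|y|^p.\tag{4.2}
$$

With $\bar e^n=Pe(t_n)$, the relative energy is

$$
\mathcal L_n(J,E)=\|J-I(t_n)\|_p^p+\int_{\mathbb T^3}H(E-\bar e^n,\bar e^n)\,dx .
$$

If $E$ is constant on cells, Jensen's inequality gives

$$
\|E-\bar e^n\|_\infty+\big\|P\langle|J-I(t_n)|\rangle\big\|_\infty\le C\big(h^{-3}\mathcal L_n(J,E)\big)^{1/p}.\tag{4.3}
$$

### 4.1 The deterministic estimate

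We allow for an error $d^\circ$ in the material update. It will be used for continuous absorption.

**Proposition 4.1.** *There exist $\delta_0,C>0$ with the following property. Let $(J,\widetilde E^{n+1})$ solve (3.3) with $J(t_n)$ bounded. Let $d^\circ$ be constant on cells, with $|d^\circ|\le\varrho\Delta t$. Set $\mathcal L=\mathcal L_n(J(t_n),E^n)$ and $\rho_0=(h+\Delta t)/\sqrt\tau+\varrho$. If $\max(\mathcal L,\rho_0^p)\le\delta_0^ph^3$, then*

$$
\sup_{t\in[t_n,t_{n+1}]}\|J(t)-I(t)\|_p^p\le C(\mathcal L+\rho_0^p),\tag{4.4}
$$

$$
\mathcal L_{n+1}\big(J(t_{n+1}),\widetilde E^{n+1}+d^\circ\big)\le(1+C\Delta t)\mathcal L+C\Delta t\,\rho_0^p.\tag{4.5}
$$

*Proof.* In this proof, constants are independent of $\delta_0$ unless indicated. By (4.3), $E^n\in[1/(2M),2M]$ if $\delta_0$ is small. We drop the index $n$ from $a,s,\beta$ and set

$$
u=J-I,\qquad y=E^n-\bar e^n,\qquad z=B^n-b(\bar e^n),\qquad Y=|y|+\rho_0 .
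$$

Thus $|z|\le CY\le C\delta_0$.

**Step 1 – The error equations.** Let $q=\partial_te$. By (1.1),

$$
\partial_tI+\varepsilon^{-1}\omega\cdot\nabla I+\varepsilon^{-2}\sigma(e)I^\perp+q=0,\qquad\langle I\rangle=b(e)+\varepsilon^2q/\sigma(e).
$$

Define $\Gamma=(\sigma^n-\sigma(e))I^\perp/\varepsilon$ and

$$
g=\langle I\rangle-b(\bar e^n)-\frac qa=b(e)-b(\bar e^n)+\varepsilon^2q\Big(\frac1{\sigma(e)}-\frac1{\sigma^n}\Big)-\beta q\Delta t .
$$

By Assumption 1, $|g|\le C(h+\Delta t+\varepsilon^2|y|)$ and $|\Gamma|\le C(h+\Delta t+|y|)$. Hence

$$
\langle\Gamma\rangle=0,\qquad\Gamma^2+g^2+ag^2\le CY^2.\tag{4.6}
$$

Since $a(\langle J\rangle-B^n)-q=a(\langle u\rangle-z+g)$, subtraction from (3.3) gives

$$
\partial_tu+\varepsilon^{-1}\omega\cdot\nabla u+su^\perp+a(u-z)=-\varepsilon^{-1}\Gamma-ag.\tag{4.7}
$$

On a cell $K$, let $\bar u$ and $\bar g$ be the averages over $[t_n,t_{n+1}]\times K\times\mathbb S^2$. Then $\widetilde E^{n+1}+d^\circ-\bar e^{n+1}=y+d$, where

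$$
d=\vartheta U+d',\qquad\vartheta=a\Delta t,\qquad U=\bar u-z,\qquad d'=\vartheta\bar g+d^\circ .
$$

By (3.2) and (4.6),

$$
\beta\vartheta\le1,\qquad|d'|^2\le C\Delta t\,Y^2.\tag{4.8}
$$

**Step 2 – The radiation.** Multiply (4.7) by $\Psi'(u)$ and integrate over $\mathbb T^3\times\mathbb S^2$. The transport term vanishes. By (4.1),

$$
\int s\Psi'(u)u^\perp\ge c\int sN(\langle u\rangle,u^\perp),\qquad \Psi'(u)(u-z)\ge\Psi(u)-\Psi(z)+cN(z,u-z).
$$

For the sources, use $\langle\Gamma\rangle=0$ and $a+s=\sigma^n/\varepsilon^2$ to write

$$
\int\frac\Gamma\varepsilon\Psi'(u)=\int\frac{\varepsilon\Gamma}{\sigma^n}\Big[s\big(\Psi'(u)-\Psi'(\langle u\rangle)\big)+a\big(\Psi'(u)-\Psi'(z)\big)\Big].
$$

Also split $ag\Psi'(u)=ag\Psi'(z)+ag\big(\Psi'(u)-\Psi'(z)\big)$. Apply the last inequality of (4.1), with $\alpha$ small, to the three differences of $\Psi'$. Since $\varepsilon^2(a+s)\le C$, (4.6) bounds the remainders by $C(|u|+|\langle u\rangle|+|z|)^{p-2}Y^2$. We obtain, for some $c_0>0$,

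$$
\frac d{dt}\|u\|_p^p+\int a\Big[\Psi(u)-\Psi(z)+g\Psi'(z)+c_0N(z,u-z)\Big]\le C\big(\|u\|_p^p+\|Y\|_p^p\big).\tag{4.9}
$$

We have $\Psi(z)+|g\Psi'(z)|\le CY^p$ and $a\Delta t\le C$. So Grönwall's lemma over the step gives (4.4). In particular $|\bar u|\le C\delta_0$, and therefore $|d|\le C\delta_0$.

**Step 3 – The material.** Fix a cell, and write $H(y)$ for $H(y,\bar e^n)$. Since $\tilde b(\bar e^n+y+v)-\tilde b(\bar e^n)=z+\beta v+O(v^2)$,

$$
H(y+d)-H(y)\le\frac{\Psi(z+\beta d)-\Psi(z)}\beta+C\delta_0N(z,d).
$$

By (4.8), $z+\beta\vartheta U$ is a convex combination of $z$ and $\bar u$. This is where the form of the Fleck factor matters. It gives

$$
\frac{\Psi(z+\beta\vartheta U)-\Psi(z)}\beta\le\vartheta\big(\Psi(\bar u)-\Psi(z)\big).
$$

Next, by convexity and (4.1) with $\alpha=\delta_0$,

$$
\frac{\Psi(z+\beta d)-\Psi(z+\beta\vartheta U)}\beta\le d'\,\Psi'(z+\beta d)\le d'\,\Psi'(z)+C\delta_0N(z,d)+C_{\delta_0}(|z|+|d|)^{p-2}|d'|^2 .
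$$

By (4.8), the last term is at most $C_{\delta_0}\Delta t(Y^p+|\bar u|^p)$. Moreover,

$$
d'\,\Psi'(z)\le\vartheta\bar g\,\Psi'(z)+C\Delta t\,Y^p,\qquad N(z,d)\le C\vartheta N(z,U)+C\Delta t\,Y^p .
$$

Collecting these bounds,

$$
H(y+d)-H(y)\le a\Delta t\Big[\Psi(\bar u)-\Psi(z)+\bar g\,\Psi'(z)+C_1\delta_0N(z,\bar u-z)\Big]+C_{\delta_0}\Delta t\big(Y^p+|\bar u|^p\big).\tag{4.10}
$$

**Step 4 – Conclusion.** Choose $\delta_0\le c_0/C_1$. By Jensen's inequality, the bracket in (4.10) is at most the average of the bracket in (4.9) over $[t_n,t_{n+1}]\times K\times\mathbb S^2$. Integrate (4.9) in time and (4.10) in space, and add. The terms carrying the factor $a$ cancel or have the good sign. By (4.4), the others are at most $C\Delta t(\mathcal L+\rho_0^p)$.

Finally, $|\bar e^{n+1}-\bar e^n|\le M\Delta t$. By (4.2), replacing $\bar e^n$ by $\bar e^{n+1}$ in the second argument of $H$ costs a factor $1+C\Delta t$. This proves (4.5). ∎

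### 4.2 The sampling noise

For analog absorption, write $\mathcal L_n=\mathcal L_n(J^n,E^n)$.

**Proposition 4.2.** *Let Assumptions 1 and 2 hold, let $p>6/\kappa$, and let $h$ be small. If step $n$ is regular and $\mathcal L_n\le\delta_0^ph^3$, then*

$$
\mathbb E[\mathcal L_{n+1}\mid\mathcal G_n]\le(1+C\Delta t)\mathcal L_n+C\Delta t\,(L^3\rho)^p .
$$

*Proof.* All expectations are conditional on $\mathcal G_n$. Let $\varpi^2=R\nu/\tau$, so that $\varpi\le CL^3\rho\le1$. Proposition 4.1 applies with $d^\circ=0$. It remains to estimate the effect of the noises (3.5).

Let $F$ be either $\Psi$ or $H(\cdot,\bar e^{n+1})$. For a centred random variable $Z$, Taylor's formula gives

$$
\mathbb EF(x+Z)-F(x)\le C\big(|x|^{p-2}\,\mathbb EZ^2+\mathbb E|Z|^p\big).\tag{4.11}
$$

Suppose that $Z$ is a sum of independent centred terms bounded by $C\varpi$, with total variance $V\le C\varpi^2\Delta t(1+|x|)$. Rosenthal's inequality [17] gives $\mathbb E|Z|^p\le C(V^{p/2}+\varpi^{p-2}V)$. By Young's inequality, the right-hand side of (4.11) is then at most

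$$
C\Delta t\,(|x|^p+\varpi^p).\tag{4.12}
$$

**Bound on $\xi$.** The terms of $\xi_K$ are bounded by $C\nu\le C\varpi$. By (4.4), the cell averages of $\langle J\rangle$ are bounded. Hence (3.4) shows that the variance of $\xi_K$ is at most $C\nu\theta\le C\varpi^2\Delta t$. So (4.12) holds with $x=\widetilde E^{n+1}-\bar e^{n+1}$.

**Bound on $\zeta$.** Write $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ is obtained by replacing $\hat\gamma_i^{n+1}$ with $\hat\gamma_i^{n+1}\wedge Rh^{-3}$. At each point of $\mathbb T^3\times\mathbb S^2$, the terms of $\zeta_1$ are bounded by $CR\nu\le C\varpi$. By (3.4), their total variance is at most

$$
CR\nu\sum_iw_i\pi_i(1-\pi_i)\hat\gamma_i^{n+1}\le CR\nu\theta\,J(t_{n+1})=C\varpi^2\Delta t\,J(t_{n+1}).
$$

Thus (4.12) holds for $\zeta_1$, with $x=(J-I)(t_{n+1})$.

By Lemma 3.2, (3.2) and Assumption 2, $\|\zeta_2\|_p\le C\exp(-L)\le\varpi\sqrt{\Delta t}$. By Hölder's inequality, the contribution of $\zeta_2$ to the integral of (4.11) is at most $C\Delta t(\|x\|_p^p+\varpi^p)$.

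Integrating these bounds and using (4.2) and (4.5) gives the result. ∎

## 5 Proofs of the main results

### 5.1 Analog absorption: Proof of Theorem 2.2

We may assume $\eta<\kappa$. Choose an even $p>6/\kappa$ with $p\eta/2>r+5$. Set $\Theta=h^3(h^{-\eta/2}\rho)^p$, so that $\Theta\le h^3h^{\kappa p/2}$.

Let $n_*$ be the first $n$ at which one of the following occurs:

- $\mathcal L_n>\Theta$;
- a packet born in a step $k$ with $t_n-t_k>L\tau$ is alive;
- $n=n_T$.

This is a $(\mathcal G_n)$-stopping time. By (4.3), every step $n<n_*$ is regular when $h$ is small. In particular $E^n>0$, and Proposition 4.2 applies to these steps.

**Step 1 – The relative energy.** By Proposition 4.2, the sequence

$$
(1+C\Delta t)^{-(n\wedge n_*)}\mathcal L_{n\wedge n_*}+C\,(T-t_{n\wedge n_*})(L^3\rho)^p
$$

is a nonnegative supermartingale. Since $\mathcal L_0=0$, the maximal inequality gives

$$
\mathbb P(\mathcal L_{n_*}>\Theta)\le\frac{C(L^3\rho)^p}\Theta=CL^{3p}h^{p\eta/2-3}\le h^{r+1}.
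$$

**Step 2 – The old packets.** Before $n_*$, a packet survives each full step with conditional probability at most $\exp(-c\theta)$. There are at most $Cm/(h^3\Delta t)$ packets in all, which is bounded by a power of $1/h$. So the second stopping condition occurs with probability at most $h^{-C}\exp(-cL)\le h^{r+1}$.

**Step 3 – Conclusion.** Outside these two events, $n_*=n_T$ and $\mathcal L_n\le\Theta$ for all $n$. Since $\|\bar e^n-e(t_n)\|_\infty\le Ch$, (4.3) yields

$$
\|E^n-e(t_n)\|_\infty+\big\|P\langle\phi(J^n-I(t_n))\rangle\big\|_\infty\le Ch^{-\eta/2}\rho .
$$

It remains to compare $\Phi^n_\phi$ with $P\langle\phi J^n\rangle$. Work on the $\mathcal G_n$-measurable event $\{n\le n_*,\ \mathcal L_n\le\Theta\}$. By Lemma 3.1, their difference on a cell is a sum of conditionally independent centred terms. These are bounded by $C\nu$ and have total variance at most $C\nu P\langle J^n\rangle\le C\nu$.

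By Bernstein's inequality, the difference exceeds $L\sqrt\nu$ with probability at most $2\exp(-cL)$. Since $\sqrt\nu\le\sqrt2\rho$, a union bound over cells and steps ends the proof. ∎

### 5.2 Continuous absorption: Proof of Theorem 2.3

The deposits now carry information about the paths of living packets, so Lemma 3.1 is not available. We replace it by a concentration bound that is uniform over the possible material histories.

Let $J$ solve the first equation of (3.3) on successive steps, continuously in time, with $J(0)=I^\circ$ and with the coefficients produced by the algorithm. Set $d^{\circ,n}=E^{n+1}-\widetilde E^{n+1}$. Fix an even $p>6/\min(\kappa,\eta)$. Let $n_*$ be the first $n$ such that $\mathcal L_n(J(t_n),E^n)>\delta_0^ph^3$ or $n=n_T$. Then (3.2) holds for $n<n_*$.

**Step 1 – Representation of the error.** Let $\mathcal F_k$ contain the whole history up to $t_k$, and let $\mu^k=\sum_iw_i\delta_{(X_i,\Omega_i)}$ at that time. Put

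$$
\zeta^0=\mu^0-I^\circ,\qquad\zeta^k=\mu^k-\mathbb E[\mu^k\mid\mathcal F_{k-1}].
$$

These measures have total variation at most $C$. Fix $(n,K)$, and let $\xi$ be the energy deposited in $K$ during step $n$, minus its conditional mean given $\mathcal F_n$. All these increments are set to zero for steps starting at or after $t_{n_*}$.

Let $\mathbf E=(\mathbf E^k_{K'})$ be any deterministic history with values in $[1/(2M),2M]$. For $k\le n$, let $\psi_k^{\mathbf E}(x,\omega)$ be the mean energy deposited in $K$ during step $n$, under the rates defined by $\mathbf E$, by a unit packet located at $(x,\omega)$ at time $t_k$. By (3.2) and Duhamel's formula,

$$
0\le\psi_k^{\mathbf E}\le C\theta\exp\big(-c\theta(n-k)\big),\qquad\sup|\psi_k^{\mathbf E}-\psi_k^{\mathbf E'}|\le C\varepsilon^{-2}|\mathbf E-\mathbf E'|_\infty.\tag{5.1}
$$

By linearity, $\mu^n-J(t_n)=\sum_{k\le n}S(t_n,t_k)\zeta^k$. Hence, for $n<n_*$, the number $h^3d_K^{\circ,n}$ is the value at the realised history of

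$$
Z(\mathbf E)=\xi+\sum_{k\le n}\int\psi_k^{\mathbf E}\,d\zeta^k .
$$

**Step 2 – Uniform concentration.** For fixed $\mathbf E$, the variable $Z(\mathbf E)$ is a sum of martingale increments. Each increment is a sum of conditionally independent centred terms, one per packet. The term of packet $i$ has range at most $w_i\sup\psi_k^{\mathbf E}$, or $C\theta w_i$ in the case of $\xi$. Here $w_i$ is the energy at the beginning of the relevant step, or at birth.

By (3.2), $\sum_iw_i^2\le C\nu h^3$. The Azuma–Hoeffding inequality [8] and (5.1) give

$$
\mathbb P\big(|Z(\mathbf E)|>x\big)\le2\exp\Big(-\frac{cx^2}{\nu h^3\theta}\Big).
$$

Take a net of histories with mesh $\varepsilon^2\Delta t^2/m$. It has at most $\exp(C\ell/(h^3\Delta t))$ elements. By (5.1), passing to the nearest element changes $Z$ by at most $C\Delta t/m$.

Choose $x=C'\tau^{-1}\sqrt{\ell\Delta t/m}$ with $C'$ large, and take a union bound over the net and over $(n,K)$. With probability at least $1-h^r$,

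$$
\|d^{\circ,n}\|_\infty\le\varrho\Delta t\quad\text{for all }n<n_*,\qquad\text{where }\varrho=\frac C{h^3\tau}\sqrt{\frac\ell{m\Delta t}} .
$$

**Step 3 – Conclusion.** On this event, Proposition 4.1 applies with $\rho_0\le C\rho'$. It gives $\mathcal L_n(J(t_n),E^n)\le C(\rho')^p$ for $n\le n_*$. For $h$ small this is less than $\delta_0^ph^3$, so $n_*=n_T$. The theorem follows from (4.3). ∎

### 5.3 Teleportation: Proof of Theorem 2.4

We show that a convergent scheme would spend its whole energy budget on the physical Fourier mode. Nothing would be left for the modes created by the mesh, and this leads to a contradiction.

In this example $a=1/\tau$ and $s$ are constant. Since $a\Delta t<1$, we have $E^n>0$, and $\|E^n\|_1\le4$ by energy conservation. The hypothesis implies $\varepsilon\le\sqrt\tau\le Ch$.

Let $E(t)=\mathbb E[E^n]-2$ on $[t_n,t_{n+1})$, and let $J$ be the mean radiation intensity minus $2$. By linearity, $(J,E)$ evolves by (3.3), with $B^n=E(t_n)$. Denote by $J_k,E_k$ the Fourier coefficients at the wave vector $(k,0,0)$, and let $k_0=2\pi$.

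Suppose that the error tends to zero in probability. It is bounded, so its expectation tends to zero. By Proposition 2.1(b), uniformly on $[0,T]$,

$$
E_{k_0}(t)\to\alpha(t):=\tfrac12\exp(-k_0^2t/6).\tag{5.2}
$$

**Step 1 – Energy and flux identities.** Test the two equations in (3.3) against $J$ and $E(t_n)$. Since $a\Delta t\le1$, we have $\|E(t_{n+1})-E(t_n)\|_2^2\le a\int_{t_n}^{t_{n+1}}\|\langle J\rangle-E\|_2^2\,dt$. Therefore

$$
\|J(t_n)\|_2^2+\|E(t_n)\|_2^2+\int_0^{t_n}\Big(\frac2{\varepsilon^2}\|J^\perp\|_2^2+\frac1\tau\|\langle J\rangle-E\|_2^2\Big)dt\le1.\tag{5.3}
$$

We call the integral the dissipation. Multiplying the transport equation by $\varepsilon\omega_1$ and averaging gives

$$
\varepsilon\,\partial_t\langle\omega_1J_k^\perp\rangle+ik\Big(\tfrac13\langle J_k\rangle+\langle\omega_1^2J_k^\perp\rangle\Big)+\varepsilon^{-1}\langle\omega_1J_k^\perp\rangle=0.\tag{5.4}
$$

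**Step 2 – The modes $\pm k_0$.** Choose a step $n$ with $t_n\ge T/2$ during which the dissipation is at most $C\Delta t$. Along a subsequence, $t_n\to t_*$. We have

$$
\partial_t\langle J_{k_0}\rangle=-ik_0\varepsilon^{-1}\langle\omega_1J_{k_0}^\perp\rangle-\tau^{-1}\big(\langle J_{k_0}\rangle-E_{k_0}\big).
$$

So $\langle J_{k_0}\rangle$ varies by $O(\sqrt{\Delta t})$ during this step, while the time average of $|\langle J_{k_0}\rangle-E_{k_0}|^2$ is $O(\tau)$. Hence $\langle J_{k_0}\rangle(t_n)\to\alpha(t_*)$. The modes $\pm k_0$ thus contribute at least $4\alpha(t_*)^2-o(1)$ to the first two terms of (5.3).

By (5.2) and (5.3), $\langle J_{k_0}\rangle\to\alpha$ in $L^2(0,T)$. Then (5.4) shows that $\varepsilon^{-1}\langle\omega_1J_{k_0}^\perp\rangle$ converges weakly to $-ik_0\alpha/3$. Moreover $\langle|J_k^\perp|^2\rangle\ge3|\langle\omega_1J_k^\perp\rangle|^2$. By lower semicontinuity, the same modes contribute to the dissipation at least

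$$
\tfrac43k_0^2\int_0^{t_*}\alpha^2\,dt-o(1)=1-4\alpha(t_*)^2-o(1).
$$

By (5.3), the dissipation of all other modes on $[0,T/2]$ tends to zero.

**Step 3 – The mode $k_1=k_0+2\pi/h$.** Let $\mathcal D\to0$ be its dissipation on $[0,T/2]$. Fix a nonnegative, nonzero $\varphi\in C_c^\infty(0,T/2)$. Testing (5.4) against $\varphi$ gives

$$
\Big|\int\varphi\,\langle J_{k_1}\rangle\,dt\Big|\le C(\varepsilon+k_1^{-1})\sqrt{\mathcal D}=o(h).
$$

Also $\big|\int\varphi\,(\langle J_{k_1}\rangle-E_{k_1})\,dt\big|\le C\sqrt{\tau\mathcal D}=o(h)$.

Since $E$ is constant on cells, $kE_k$ has period $2\pi/h$ in $k$. Thus $E_{k_1}=\frac h{1+h}E_{k_0}$. It follows that $\int\varphi E_{k_0}\,dt\to0$, which contradicts (5.2). ∎

### 5.4 Frequency groups: Proof of Theorem 2.5

Include the group in the state of a packet, with counting measure. Lemma 3.1 and formulas (3.4)–(3.5) carry over, with absorption rate $f^n\sigma_g^n$. The mean evolution becomes

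$$
\partial_tJ_g+\omega\cdot\nabla J_g+\sigma_g^nJ_g=f^n\sigma_g^nb_g^n+(1-f^n)\chi_g^n\sum_{g'}\sigma_{g'}^n\langle J_{g'}\rangle,
$$

$$
\widetilde E^{n+1}=E^n+\int_{t_n}^{t_{n+1}}f^n\sum_g\sigma_g^n\big(P\langle J_g\rangle-b_g^n\big)\,dt,
$$

where the coefficients are evaluated at $E^n$.

While $E^n\in[1/(2M),2M]$, all rates are bounded and the absorption rates are bounded below. Grönwall's lemma gives $\|\gamma_i(t_{n+1})\|_\infty\le Ch^{-3}$ and $\|\gamma_i(t_{n+1})\|_1\ge c$. So the conclusion of Lemma 3.2 holds.

Let $u_g=J_g-I_g$, $|u|=\sum_g|u_g|$ and $y=E^n-\bar e^n$. Since $1-f^n=O(\Delta t)$, subtraction of (2.1) yields

$$
|\partial_tu_g+\omega\cdot\nabla u_g|\le C\big(|u|+\langle|u|\rangle+|y|+h+\Delta t\big),
$$

$$
|\widetilde E^{n+1}-\bar e^{n+1}-y|\le C\int_{t_n}^{t_{n+1}}\big(P\langle|u|\rangle+|y|+h+\Delta t\big)\,dt .
$$

By Grönwall's lemma in $L^p$, estimates (4.4) and (4.5) hold with $H(y,\bar e)=|y|^p$ and $d^\circ=0$. These are the only properties used in Proposition 4.2 and Section 5.1, which therefore apply unchanged. ∎

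## Appendix A. Regularity of the exact solution: Proof of Proposition 2.1

**(a)** Choose $0<e_-<e_+$ such that $e_-\le e^\circ\le e_+$ and $b(e_-)\le I^\circ\le b(e_+)$. Since $b$ is increasing and $\sigma>0$, these inequalities define an invariant region for (1.1). In this region the right-hand side is Lipschitz, with constant $C\varepsilon^{-2}$.

Picard iteration along characteristics gives a unique global solution. Grönwall's lemma, applied to spatial translates, propagates the Lipschitz bound, and it propagates higher spatial regularity in the same way. The remaining bounds of Assumption 1 are immediate when $\varepsilon$ is bounded below.

**(b)** By (a), it suffices to consider small $\varepsilon$. Write $B=b(e)$, $\beta=b'(e)$, $\sigma=\sigma(e)$, $W=I-B$, $D=\langle W\rangle$ and $q=\partial_te=\sigma D/\varepsilon^2$. Then $W(0)=0$ and

$$
\partial_tW+\varepsilon^{-1}\omega\cdot\nabla W+\varepsilon^{-2}\sigma W=-\varepsilon^{-1}\omega\cdot\nabla B-\beta q,\tag{A.1}
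$$

$$
\partial_tD+\varepsilon^{-2}(1+\beta)\sigma D=-\varepsilon^{-1}\operatorname{div}\langle\omega W\rangle.\tag{A.2}
$$

Let $A>\|\nabla e^\circ\|_\infty$ be a constant to be chosen. Let $[0,T_\varepsilon]\subset[0,T]$ be the maximal interval on which $|\nabla e|+|q|\le A$. On this interval, $|D|\le C_A\varepsilon^2$. Integrating (A.1) along characteristics gives $|W|\le C_A\varepsilon$.

**Step 1 – Sobolev bounds.** Let $\|\cdot\|_{(j)}$ be the norm of $L^2(\mathbb S^2;H^j(\mathbb T^3))$. We use the Moser product, composition and commutator estimates [12, Proposition 2.1]. The last of these reads

$$
\|[\partial^\alpha,F]G\|_2\le C\big(\|\nabla F\|_\infty\|G\|_{(j-1)}+\|F\|_{(j)}\|G\|_\infty\big),\qquad|\alpha|\le j .
$$

Set $\mathcal E=1+\sum_{|\alpha|\le6}\int\big(|\partial^\alpha I|^2+\beta^{-1}|\partial^\alpha B|^2\big)$. From (1.1),

$$
\int\partial^\alpha I\,\partial_t\partial^\alpha I+\int\partial^\alpha B\,\partial^\alpha q=-\varepsilon^{-2}\int\partial^\alpha W\,\partial^\alpha(\sigma W),
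$$

and $\partial^\alpha q=\beta^{-1}\partial_t\partial^\alpha B+[\partial^\alpha,\beta^{-1}](\beta q)$. Moreover $\|\beta q\|_{(5)}\le C_A(\varepsilon^{-2}\|D\|_{(5)}+\mathcal E^{1/2})$. Therefore

$$
\mathcal E'+c\varepsilon^{-2}\|W\|_{(6)}^2\le C_A\Big(\mathcal E+\varepsilon^{-2}\|W\|_{(5)}^2+\varepsilon^{-2}\|D\|_{(5)}\,\mathcal E^{1/2}\Big).
$$

In the same way, (A.2) gives

$$
\big(\varepsilon^{-2}\|D\|_{(5)}^2\big)'+c\varepsilon^{-4}\|D\|_{(5)}^2\le C\varepsilon^{-2}\|W\|_{(6)}^2+C_A\big(\mathcal E+\varepsilon^{-4}\|D\|_{(4)}^2\big).
$$

The terms in $\|W\|_{(5)}$ and $\|D\|_{(4)}$ are absorbed by interpolation, using $\|W\|_2\le C_A\varepsilon$ and $\|D\|_2\le C_A\varepsilon^2$. Add a small multiple of the second inequality to the first. Young's inequality and Grönwall's lemma then yield

$$
\mathcal E+\varepsilon^{-2}\|D\|_{(5)}^2\le C_A\quad\text{on }[0,T_\varepsilon].\tag{A.3}
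$$

**Step 2 – The limit.** Extend $e$ constantly in time after $T_\varepsilon$. It is bounded in $H^6$ and uniformly Lipschitz in time. Hence every sequence $\varepsilon\to0$ has a subsequence along which $T_\varepsilon\to T_*$ and $e\to\bar e$ in $C([0,T];C^2)$.

Multiplying (A.1) by $\varepsilon$ shows that $W/\varepsilon$ converges weakly to $-\omega\cdot\nabla b(\bar e)/\sigma(\bar e)$ on $(0,T_*)$. Pass to the limit in the conservation law

$$
\partial_t(e+\langle I\rangle)+\varepsilon^{-1}\operatorname{div}\langle\omega W\rangle=0 .
$$

We find that $\bar e$ solves (1.2) on $[0,T_*]$. On the invariant range, (1.2) is a uniformly parabolic scalar equation, and it has a unique global smooth solution $e_R$ with datum $e^\circ$ [9, Chapter V]. Consequently $\sup_{t\le T_\varepsilon}\|e-e_R\|_{C^2}\to0$.

**Step 3 – Conclusion.** Let $C_0$ denote constants that depend on $e_R$ but not on $A$. For small $\varepsilon$, Step 2 gives $\|B\|_{C^2}\le C_0$ on $[0,T_\varepsilon]$. Then (A.1) gives $|W|\le C_0\varepsilon+C_A\varepsilon^2$. By (A.3),

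$$
\|\nabla D\|_\infty\le C\|D\|_\infty^{1/2}\|D\|_{C^2}^{1/2}\le C_A\varepsilon^{3/2},
$$

so that $\varepsilon^2|\nabla(\beta q)|\le C_A\varepsilon^{3/2}$. Differentiating (A.1) in $x$ and integrating along characteristics, we obtain $|\nabla W|\le C_0\varepsilon+C_A\varepsilon^{3/2}$. Finally, (A.2) gives

$$
|\nabla e|+|q|\le C_0+C_A\sqrt\varepsilon\quad\text{on }[0,T_\varepsilon].
$$

With $A=2C_0$, this forces $T_\varepsilon=T$ for small $\varepsilon$. Assumption 1 follows, and Step 2 gives the convergence to $e_R$. ∎
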